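\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Mat}{\mathrm{M}_{m\times n}(\R)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The effective Doeblin--Lenstra law]{The effective Doeblin--Lenstra law:
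a short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh obtained an almost sure error term and a central limit
theorem in the Doeblin--Lenstra law for best approximations of matrices, for
every measure with effective multiple equidistribution. We deduce both from
one short computation of moments. It replaces the effective ergodic theorem
and the cumulant method on which the known proof rests, and it lowers the
error term from $T^{1/2}\log^{3/2+\e}T$ to $T^{1/2}\log^{\e}T$. We also
prove that the variance is positive whenever the mean is non-zero, and we
include a brief verification of the hypothesis for self-similar measures on
the line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p_j/q_j$ be the continued fraction convergents of an irrational number
$\theta$. The approximation coefficients
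\[
q_j\,|\theta q_j-p_j|
\]
lie in $(0,1)$. This paper is about their distribution for typical $\theta$,
and about the same question for matrices.

\subsection{The Doeblin--Lenstra Law}

Bosma, Jager and Wiedijk \cite{BJW} proved that, for Lebesgue-almost every
$\theta$, the coefficients equidistribute with respect to
\[
d\nu(z)=\frac{\min\{1,\ 1/z-1\}}{\log 2}\,dz,\qquad 0<z\le1.
\]
The statement goes back to Doeblin and had been conjectured independently by
Lenstra. Aggarwal and Ghosh \cite{AG} supplied a rate of convergence and a
central limit theorem. They treated Lebesgue measure as well as self-similar
measures with a single contraction ratio, such as the natural measure on the
middle-third Cantor set. Our proof gives their rate in the following form.

\begin{thm}\label{thm:intro}
Let $\mu$ be Lebesgue measure, or a non-atomic self-similar measure defined
by finitely many contracting similarities of $\R$. Let $F:[0,1]\to\R$ be
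Lipschitz and let $\e>0$. Then for $\mu$-almost every $\theta$,
\[
\frac1N\sum_{j=1}^N F\bigl(q_j|\theta q_j-p_j|\bigr)
=\int_0^1F\,d\nu+O\bigl(N^{-1/2}\log^{\e}N\bigr).
\]
\end{thm}

In \cite{AG} the exponent of the logarithm is $3/2+\e$.

\subsection{Higher-Dimensional Analogues}

Fix arbitrary norms on $\R^m$ and $\R^n$, both written $\|\cdot\|$. A pair
$(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ is a \emph{best approximation} of
$\theta\in\Mat$ if $\pm(p,q)$ are the only pairs
$(p',q')\in\Z^m\times(\Z^n\setminus\{0\})$ with
\[
\|p'+\theta q'\|\le\|p+\theta q\|,\qquad \|q'\|\le\|q\|.
\]
Its coefficient is $\|p+\theta q\|^m\|q\|^n$. Shapira and Weiss \cite{SW}
showed that these numbers have a limiting distribution when $n=1$, and
Aggarwal and Ghosh \cite{AG24} did so in general. The main theorem of
\cite{AG} is a quantitative version for all $m,n$, which also records the
directions of $p+\theta q$ and $q$. We prove it as Theorem~\ref{thm:main}.

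\subsection{Strategy of Proof}

As in \cite{AG}, a sum over best approximations is written as a Birkhoff sum
of a bounded, discontinuous function $f$ on the space of lattices. The proof
in \cite{AG} then appeals to a perturbation estimate and to a general limit
theorem from a companion paper \cite[\S4 and Thm.~5.1]{AG25}. That theorem has
two halves with different proofs. The almost sure estimate follows Kleinbock,
Shi and Weiss \cite{KSW}. The central limit theorem follows the cumulant
method of Bj\"orklund and Gorodnik \cite{BG19}. Both have to be adapted to
smooth approximations of $f$.

We use no result of \cite{AG} or \cite{AG25}. Three things make the argument
short.

\begin{enumerate}
\item \emph{Smoothing is done once, inside a single correlation.} For $f$
itself, clusters of times of diameter $L$ that lie $L^2$ apart are
independent up to $O(e^{-L})$ (Lemma~\ref{lem:cluster}). Every loss is
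$e^{O(L)}$ and the gain is $e^{-\delta L^2}$, so there are no parameters to
balance. No smooth function appears after this lemma.
\item \emph{Moments are read off directly.} At a suitable scale, being close
is an equivalence relation on a given tuple of times. A class with one
element kills the correlation, and classes with three elements are rare. Only
pairings remain, and they give the Gaussian moments
(Proposition~\ref{prop:moments}).
\item \emph{The same moments give both conclusions.} The central limit
theorem is immediate, and the almost sure bound follows from Markov's
inequality on dyadic intervals.
\end{enumerate}

We also avoid counting the vectors gained or lost when a lattice is
perturbed. We discard the lattices with a near tie, and on the others no
vector is gained or lost.

Several ideas are borrowed. The function $f$, and the use of mean value
formulas to bound near ties, come from \cite{AG,AG25}. Sorting tuples into
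clusters at one of several scales is an idea of Bj\"orklund and Gorodnik
\cite{BG20,BG19}, who apply it to cumulants. Counting pairings is the
classical method of moments, and the maximal inequality we need is of a
standard kind (see Serfling \cite{Ser}).

The error term and the central limit theorem are proved in
Sections~\ref{sec:f} and~\ref{sec:main}. The other two proofs are
supplements. Section~\ref{sec:fractal} checks the hypothesis for self-similar
measures. Section~\ref{sec:positive} treats positivity of the variance, which
is stated in \cite{AG} but not argued there.

\section{Main results}

\subsection{The Condition (EMEI)}

Put $d=m+n$ and $G=\SL_d(\R)$. Let $\X=G/\SL_d(\Z)$ be the space of
unimodular lattices in $\R^d$, with invariant probability measure $\mu_\X$.
Set
\[
u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad
a_t=\begin{pmatrix}e^{nt/m}I_m&0\\0&e^{-t}I_n\end{pmatrix},
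\]
so that $a_tu(\theta)a_{-t}=u(e^{dt/m}\theta)$. The $C^k$ norm of a function
on $\X$ is the largest supremum norm of its derivatives of order at most $k$
along a fixed basis of the Lie algebra of $G$. For $t_1,\dots,t_r>0$, let
$D=D(t_1,\dots,t_r)$ be the least of the numbers $t_i$ and $|t_i-t_j|$,
$i\ne j$.

\begin{defn}[\cite{AG25}]
A compactly supported probability measure $\mu$ on $\Mat$ satisfies
\emph{Condition (EMEI)} if there are $k\ge1$ and $\delta_1,\delta_2,\ldots>0$
such that, with $\Lambda_0=\Z^d$,
\begin{multline}\label{eq:emei}
\int F_0(\theta)\prod_{i=1}^rF_i(a_{t_i}u(\theta)\Lambda_0)\,d\mu(\theta)\\
=\mu(F_0)\prod_{i=1}^r\mu_\X(F_i)
+O_r\Bigl(e^{-\delta_rD}\prod_{i=0}^r\|F_i\|_{C^k}\Bigr)
\end{multline}
for all $r\ge1$, $F_0\in C^\infty(\Mat)$, $F_1,\dots,F_r\in C_c^\infty(\X)$
and $t_1,\dots,t_r>0$.
\end{defn}

Our Diophantine results use \eqref{eq:emei} only with $F_0=1$. For Lebesgue
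measure on $\mathrm M_{m\times n}([0,1])$, that estimate is
\cite[Cor.~2.4]{BG19}.

To describe fractal examples, let $\kappa_1,\kappa_2,\dots$ be independent,
identically distributed random similarities
$\theta\mapsto\rho\,O\theta O'+b$ of $\Mat$. Here $\rho$ lies in a compact
subset of $(0,1)$, the matrices $O,O'$ lie in compact subgroups of
$\GL_m(\R),\GL_n(\R)$, and $b$ lies in a bounded set. We call the law of
$\lim_l\kappa_1\circ\dots\circ\kappa_l(0)$ a \emph{self-similar measure}. For
constant $\rho$, the next theorem is due to Aggarwal and Ghosh \cite{AG}. We
write $\inj$ for the injectivity radius.

\begin{thm}\label{thm:fractal}
Let $\mu$ be self-similar. Suppose there are $k\ge1$ and $\alpha,\beta>0$
such that
\begin{equation}\label{eq:single}
\int h(a_tu(\theta)\Lambda)\,d\mu(\theta)
=\mu_\X(h)+O\bigl(\inj(\Lambda)^{-\beta}e^{-\alpha t}\|h\|_{C^k}\bigr)
\end{equation}
for all $h\in C_c^\infty(\X)$, $\Lambda\in\X$ and $t>0$. Then $\mu$ satisfies
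\textup{(EMEI)}. Moreover, \eqref{eq:emei} holds for every $\Lambda_0\in\X$,
with one exponent $\delta_r=\delta$ and with an implied constant depending on
$r$ and $\Lambda_0$.
\end{thm}

B\'enard, He and Zhang \cite[Thm.~B]{BHZ} proved \eqref{eq:single}, with
$k=\beta=1$, for the self-similar measures of Theorem~\ref{thm:intro}. These
measures therefore satisfy (EMEI).

\subsection{Diophantine approximation}

Let $\mathbb S_1\subset\R^m$ and $\mathbb S_2\subset\R^n$ be the unit spheres
of the two norms. Fix a function
$F:\R_{\ge0}\times\mathbb S_1\times\mathbb S_2\to\R$ that is Lipschitz on
bounded sets, for instance one with bounded first derivatives. Put
\[
\phi(x,y)=\Bigl(\|x\|^m\|y\|^n,\ \frac{x}{\|x\|},\ \frac{y}{\|y\|}\Bigr),
\qquad
\cF_F(\theta,T)=\sum_{\|q\|<e^T}F\bigl(\phi(p+\theta q,q)\bigr).
\]
The sum runs over best approximations of $\theta$. At most one pair
$\pm(p,q)$ of these has $p+\theta q=0$. It has no direction, and we omit it.

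\begin{thm}\label{thm:main}
There are $\gamma=\gamma_F\in\R$ and $\sigma\ge0$, depending only on $F,m,n$
and the norms, such that the following holds for every $\mu$ satisfying
\textup{(EMEI)}.
\begin{itemize}
\item[(i)] For every $\e>0$ and $\mu$-almost every $\theta$, as $T\to\infty$,
\[
\cF_F(\theta,T)=\gamma T+O_{\theta,\e}\bigl(T^{1/2}\log^\e T\bigr).
\]
\item[(ii)] As $T\to\infty$, the law of $T^{-1/2}(\cF_F(\theta,T)-\gamma T)$
under $\mu$ converges weakly to the centred normal law of variance
$\sigma^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:positive}
If $F>0$, then $\gamma>0$. For any $F$, if $\gamma\ne0$, then $\sigma>0$.
\end{thm}

\begin{rem}
The statement in \cite{AG} has $\gamma,\sigma>0$ for all $F$. Some
restriction is needed, since $F=0$ gives $\gamma=\sigma=0$ and
$\gamma_{-F}=-\gamma_F$. By Theorem~\ref{thm:positive}, that statement holds
as printed for every $F$ whose mean $\gamma$ is positive. When $\sigma=0$,
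the limit in (ii) is the point mass at $0$.
\end{rem}

\begin{cor}\label{cor:average}
Let $\mu$ satisfy \textup{(EMEI)} and let $\e>0$. List the best
approximations $(p_j,q_j)$ of $\theta$ by non-decreasing $\|q_j\|$. For
$\mu$-almost every $\theta$,
\[
\frac1N\sum_{j=1}^NF\bigl(\phi(p_j+\theta q_j,q_j)\bigr)
=\frac{\gamma_F}{\gamma_1}+O\bigl(N^{-1/2}\log^\e N\bigr).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) to $F$ and to $1$. Since $\gamma_1>0$, the
list is infinite. Put $T_N=\log\|q_N\|$. Only one pair $\pm(p,q)$ has a given
value of $\|q\|$, and the summands are bounded (Section~\ref{sec:f}). So the
sum is $\cF_F(\theta,T_N)+O(1)$, while $N=\cF_1(\theta,T_N)+O(1)\asymp T_N$.
Now divide.
\end{proof}

For $m=n=1$, the best approximations are the convergents, up to signs and an
initial term. The limit $\gamma_F/\gamma_1$ does not depend on $\mu$, so for
$F$ as in Theorem~\ref{thm:intro} it equals $\int F\,d\nu$ by \cite{BJW}.
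Thus the corollary implies Theorem~\ref{thm:intro}.

\section{Notation}

For $v=(x,y)\in\R^m\times\R^n$ write $\pi_1v=x$, $\pi_2v=y$ and
$\|v\|=\max\{\|x\|,\|y\|\}$. Matrices carry the operator norm. Let
$\lambda(\Lambda)$ be the length of a shortest non-zero vector of $\Lambda$.
By Mahler's criterion, the sets $\{\lambda\ge\e\}$ are compact. Implied
constants may depend on $m,n$, the norms, $F$, $\mu$ and the order $r$ of the
correlation or moment at hand.

The mean value formulas of Siegel \cite{Sie} ($l=1$) and Rogers \cite{Rog}
state that, for $1\le l<d$ and Borel $E\subset(\R^d)^l$,
\begin{equation}\label{eq:siegel}
\int_\X\#\{(v_1,\dots,v_l)\in\Lambda^l\cap E\ \text{linearly independent}\}
\,d\mu_\X(\Lambda)=\vol(E).
\end{equation}
We use them for $l=1,2$. The Leibniz and chain rules give
\begin{equation}\label{eq:norms}
\|hh'\|_{C^k}\ll\|h\|_{C^k}\|h'\|_{C^k},\qquad
\|h\circ g\|_{C^k}\ll(\|g\|\|g^{-1}\|)^k\|h\|_{C^k}.
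\end{equation}
Here $g$ may have determinant $\pm1$. Such matrices act on $\X$ and preserve
$\mu_\X$.

For $0<\e<1$ let $U_\e=\{g\in G:\|g-I_d\|<\e,\ \|g^{-1}-I_d\|<\e\}$. Take a
smooth probability density $\eta_\e$ on $G$, supported in $U_\e$, whose
derivatives of order at most $k$ are $O(\e^{-O(1)})$. For a bounded Borel
function $h$ on $\X$ vanishing outside a compact set, put
$A_\e h(\Lambda)=\int_G\eta_\e(g)h(g\Lambda)\,dg$. Then
\begin{equation}\label{eq:mollify}
A_\e h\in C_c^\infty(\X),\qquad \mu_\X(A_\e h)=\mu_\X(h),\qquad
\|A_\e h\|_{C^k}\ll\e^{-O(1)}\sup|h|.
\end{equation}

\section{Proof of Theorem \ref{thm:fractal}}\label{sec:fractal}

The scheme is that of \cite[\S2]{BG19} and \cite[\S3]{AG}; see also
\cite[\S6]{BHZ} for $r=2$. We cut $\mu$ into pieces on which only the last
factor varies. Cutting at a stopping time handles real times and unequal
ratios together.

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
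We may assume that $D$ is large, that $0=t_0<t_1<\dots<t_r$, and that all
$\|F_i\|_{C^k}$ equal $1$. Put
\[
\Phi(\theta)=F_0(\theta)\prod_{i=1}^{r-1}F_i(a_{t_i}u(\theta)\Lambda_0),
\qquad
\Delta(\theta)=F_r(a_{t_r}u(\theta)\Lambda_0)-\mu_\X(F_r).
\]
By induction on $r$, it suffices to prove $\mu(\Phi\Delta)\ll e^{-\delta D}$.

Let $s=(t_{r-1}+t_r)/2$, and let $\kappa=\kappa_1\circ\dots\circ\kappa_l$ be
stopped when the product of the ratios first drops below $e^{-ds/m}$. The
later maps are independent of $\kappa$, so $\mu=\E[\kappa_*\mu]$. Write
$\kappa(\theta)=e^{-ds'/m}O\theta O'+b$, where $s'=s+O(1)$, and put
$\omega=\operatorname{diag}(O,O'^{-1})$. Then for every $t$,
\begin{equation}\label{eq:renorm}
a_tu(\kappa(\theta))\Lambda_0=\omega\,a_{t-s'}u(\theta)\Lambda_\kappa,
\qquad \Lambda_\kappa=\omega^{-1}a_{s'}u(b)\Lambda_0 .
\end{equation}
The Lipschitz constant of $\Phi$ is $O(e^{dt_{r-1}/m})$, so $\Phi$ varies by
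$O(e^{-D/2})$ on $\kappa(\supp\mu)$. Apply \eqref{eq:single} to
$F_r\circ\omega$ and $\Lambda_\kappa$, and use $\inj\gg\lambda^d$
\cite[Prop.~3.5]{KM}. For every $\e>0$ this gives
\[
|\mu(\Phi\Delta)|\ll e^{-D/2}+\E\,|\mu(\Delta\circ\kappa)|
\ll e^{-D/2}+\e^{-d\beta}e^{-\alpha D/2}
+\mathbb P\bigl(\lambda(\Lambda_\kappa)<\e\bigr).
\]
By \eqref{eq:renorm} with $t=s$, the last probability is at most
$\mu\{\theta:\lambda(a_su(\theta)\Lambda_0)<C\e\}$ for some constant $C$. The
function $\chi=A_{1/2}\ind_{\{\lambda\ge2C\e\}}$ vanishes on
$\{\lambda<C\e\}$ and has bounded $C^k$ norm. Also $\mu_\X(1-\chi)\ll\e^d$ by
\eqref{eq:siegel}. Hence \eqref{eq:single}, applied to $\chi$, bounds the
probability by $O_{\Lambda_0}(\e^d+e^{-\alpha D/2})$. Choosing
$\e^{d(\beta+1)}=e^{-\alpha D/2}$ proves the claim with
$\delta=\min\{1/2,\ \alpha/(2\beta+2)\}$.
\end{proof}

\section{The function \texorpdfstring{$f$}{f}}\label{sec:f}

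For $v\in\R^d$ let $C_v=\{w\in\R^d:\|\pi_iw\|\le\|\pi_iv\|,\ i=1,2\}$. Call
$v\in\Lambda$ \emph{minimal} if both of its components are non-zero and
$\Lambda\cap C_v=\{0,\pm v\}$. Following \cite{AG}, define
\[
S_\Lambda=\{v\in\Lambda\ \text{minimal}:1\le\|\pi_2v\|<e\},\qquad
f(\Lambda)=\sum_{v\in S_\Lambda}F(\phi(v)).
\]
The function $f$ is Borel, since $f(g\Z^d)$ is a sum over $\Z^d$ of Borel
functions of $g$.

By Minkowski's theorem, $\vol(C_v)\le2^d$ for minimal $v$. Thus
$\|\pi_1v\|^m\|\pi_2v\|^n\ll1$ and $F(\phi(v))\ll1$. We can therefore fix
$R\ge e$ such that $\|v\|\le R$ for all $\Lambda$ and all $v\in S_\Lambda$.
We also take $R\ge\sup\lambda$.

The first lemma is a familiar pigeonhole argument; compare
\cite[Lem.~4.1]{AG25}.

\begin{lem}\label{lem:bounded}
The cardinality of $S_\Lambda$ is bounded on $\X$, and hence so is $f$.
\end{lem}

\begin{proof}
It suffices to show that the points $(x/\|x\|,y)$, for $(x,y)\in S_\Lambda$,
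are more than $1$ apart. Suppose that this fails for distinct $v=(x,y)$ and
$v'=(x',y')$, with $\|x'\|\le\|x\|$. Then $\|y-y'\|\le1\le\|y\|$, and
\[
\|x-x'\|\le(\|x\|-\|x'\|)
+\|x'\|\,\Bigl\|\frac{x}{\|x\|}-\frac{x'}{\|x'\|}\Bigr\|\le\|x\|.
\]
So $v-v'\in C_v$, which forces $v'\in\{0,2v\}$. Neither vector is minimal.
\end{proof}

\begin{lem}\label{lem:birkhoff}
Uniformly in $\theta\in\Mat$ and $T\ge1$,
\[
\cF_F(\theta,T)=\sum_{t=0}^{\lfloor T\rfloor-1}f(a_tu(\theta)\Z^d)+O(1).
\]
\end{lem}

\begin{proof}
The flow $a_t$ preserves minimality and $\phi$. By Lemma~\ref{lem:bounded},
the sum on the right is therefore, up to $O(1)$, the sum of $F\circ\phi$ over
the minimal vectors $v=(p+\theta q,q)$ of $u(\theta)\Z^d$ with
$1\le\|q\|<e^T$. Every minimal vector comes from a best approximation.

For the converse, let $c>0$ be smaller than the norm of every non-zero point
of $\Z^m$. By Minkowski's theorem there is $Q\ge1$, independent of $\theta$,
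such that some $(p',q')\ne0$ has $\|p'+\theta q'\|\le c$ and $\|q'\|\le Q$.
Necessarily $q'\ne0$. So a best approximation with $\|q\|>Q$ has
$\|p+\theta q\|<c$. Its box $C_v$ then contains no non-zero point of
$\Z^m\times\{0\}$, and $v$ is minimal unless $p+\theta q=0$. Finally, in a
best approximation $-p$ is the unique point of $\Z^m$ nearest to $\theta q$,
so those with $\|q\|\le Q$ contribute $O(1)$.
\end{proof}

Let $K_\e$ be the set of lattices $\Lambda$ such that, for all
$v,w\in\Lambda$ of norm at most $2R$ with $w\ne\pm v$,
\begin{equation}\label{eq:ties}
\bigl|\|\pi_iv\|-\|\pi_iw\|\bigr|>\e\quad(i=1,2),\qquad
\operatorname{dist}\bigl(\|\pi_2v\|,\{1,e\}\bigr)>\e .
\end{equation}
Taking $w=0$ shows that both components of such a $v\ne0$ are longer than
$\e$. In particular $K_\e$ is relatively compact.

\begin{lem}\label{lem:stable}
Let $0<\e\le1/(4R)$. Then $\mu_\X(\X\setminus K_\e)\ll\e$, and
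\[
|f(g\Lambda)-f(\Lambda)|\ll\e\qquad
\text{for all }\Lambda\in K_\e,\ g\in U_{\e^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:siegel} with $l=1$, outside a set of measure $O(\e)$ no non-zero
lattice vector of norm at most $4R$ has a component whose norm is within $\e$
of $0$, $1$ or $e$. This gives the second condition in \eqref{eq:ties}. It
gives the first when $v,w$ are linearly dependent, as they are then integer
multiples of one lattice vector. It also gives the first when $d=2$, as
$|\|\pi_iv\|-\|\pi_iw\||$ is then one of the numbers $\|\pi_i(v\pm w)\|$. For
independent pairs and $d\ge3$, use \eqref{eq:siegel} with $l=2$: for fixed
$v$, a violation confines $\pi_iw$ to a shell of volume $O(\e)$.

Now let $\Lambda\in K_\e$ and $g\in U_{\e^2}$. Suppose that $v\in S_\Lambda$
or $gv\in S_{g\Lambda}$. Then $v$, and every $w$ with $w\in C_v$ or
$gw\in C_{gv}$, has norm at most $(1+\e^2)^2R\le2R$. The matrix $g$ moves
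such vectors by less than $2R\e^2\le\e/2$. By \eqref{eq:ties}, it changes
none of the comparisons that decide whether $v\in S_\Lambda$. Hence
$S_{g\Lambda}=gS_\Lambda$. Both components of $v\in S_\Lambda$ are longer
than $\e$ and move by $O(\e^2)$, so $\phi(gv)-\phi(v)=O(\e)$. We conclude by
Lemma~\ref{lem:bounded} and the Lipschitz property of $F$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\gamma=\mu_\X(f)$ and $\bar f=f-\gamma$. Let $\mu$ satisfy (EMEI), and
let $\E$ now denote integration against $\mu$. For an integer $t\ge0$ and a
finite interval $I\subset\Z_{\ge0}$, set
\[
Y_t(\theta)=\bar f(a_tu(\theta)\Z^d),\qquad Y_I=\sum_{t\in I}Y_t .
\]

\subsection{Distant Clusters}

\begin{lem}\label{lem:cluster}
Let $L\ge1$ and $t_1,\dots,t_r\ge L^2$. Let $\cP$ be a partition of
$\{1,\dots,r\}$ such that $|t_i-t_j|\le L$ when $i,j$ lie in the same block,
and $|t_i-t_j|\ge L^2$ otherwise. Then
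\[
\E\prod_{i=1}^rY_{t_i}
=\prod_{B\in\cP}\mu_\X\Bigl(\prod_{i\in B}\bar f\circ a_{t_i}\Bigr)
+O(e^{-L}).
\]
\end{lem}

\begin{proof}
We may assume that $L$ is large. Put $\delta=\min_{j\le r}\delta_j$ and
\[
\e=e^{-L},\qquad h=A_{\e^2}(\bar f\,\ind_{K_\e}),\qquad
\chi=A_{\e^2}\ind_{K_\e}.
\]
By \eqref{eq:mollify}, $h$ and $\chi$ have $C^k$ norm $e^{O(L)}$. For
$g\in U_{\e^2}$, the difference
$\bar f(\Lambda)-(\bar f\,\ind_{K_\e})(g\Lambda)$ is $O(\e)$ if
$g\Lambda\in K_\e$, by Lemma~\ref{lem:stable}, and is $O(1)$ otherwise. Hence
\[
|\bar f-h|\ll\e+(1-\chi),\qquad \mu_\X(1-\chi)\ll\e .
\]
Applying \eqref{eq:emei} to the single function $\chi$, we get
\[
\E\,|\bar f-h|(a_{t_i}u(\theta)\Z^d)\ll\e+e^{O(L)-\delta L^2}\ll\e .
\]
Since $\bar f$ and $h$ are uniformly bounded, we may replace $\bar f$ by $h$
on both sides of the assertion, at a cost of $O(\e)$.

For $B\in\cP$ let $t_B=\min_{i\in B}t_i$ and
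$h_B=\prod_{i\in B}h\circ a_{t_i-t_B}$. By \eqref{eq:norms},
$\|h_B\|_{C^k}\le e^{O(L)}$. Now \eqref{eq:emei}, for the functions $h_B$ at
the times $t_B$, is the assertion for $h$, with error
$e^{O(L)-\delta L^2}\ll\e$.
\end{proof}

Let $c(s)=\mu_\X(\bar f\cdot\bar f\circ a_s)=c(-s)$. For $s\ge1$ and
$t\ge s^2$, apply the lemma to $\E\,Y_tY_{t+s}$ in two ways. With two blocks
and $L=\sqrt s$, it gives $O(e^{-\sqrt s})$. With one block and $L=\sqrt t$,
it gives $c(s)+O(e^{-\sqrt t})$. Letting $t\to\infty$, we find
\begin{equation}\label{eq:decay}
c(s)\ll e^{-\sqrt{|s|}} .
\end{equation}
Define $\sigma^2=\sum_{s\in\Z}c(s)$. Then
\begin{equation}\label{eq:variance}
V_N:=\Bigl\|\sum_{t=0}^{N-1}\bar f\circ a_t\Bigr\|_{L^2(\mu_\X)}^2
=\sum_{0\le s,t<N}c(s-t)=\sigma^2N+O(1).
\end{equation}
In particular $\sigma^2\ge0$. Neither $\gamma$ nor $\sigma$ depends on $\mu$.

\subsection{Moments}

A \emph{pairing} is a partition of $\{1,\dots,r\}$ into blocks of size two.
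The number $w_r$ of pairings, which is zero for odd $r$, is the $r$-th moment
of the standard normal law.

\begin{prop}\label{prop:moments}
For each $r\ge1$, uniformly over intervals $I\subset\Z_{\ge0}$ with $N$
elements,
\[
\E\,(N^{-1/2}Y_I)^r\longrightarrow w_r\sigma^r\qquad(N\to\infty).
\]
\end{prop}

\begin{proof}
Let $J=I\cap[N^{1/3},\infty)$. Since $Y_I-Y_J=O(N^{1/3})$, the binomial
theorem shows that it suffices to prove the assertion, for all $r$, with
$Y_J$ in place of $Y_I$.

Put $L_j=(r\log N)^{2^j}$ and $W=L_{r^2}$. Take $N$ so large that $L_0\ge2$
and $W\le N^{1/3}$. A tuple $(t_1,\dots,t_r)\in J^r$ has fewer than $r^2$
non-zero distances $|t_i-t_j|$. So one of the disjoint intervals
$(L_j,L_j^2]$, $0\le j<r^2$, contains none of them. Call the first such
interval $(L,L^2]$. Because $2L\le L^2$, the relation $|t_i-t_j|\le L$ is
transitive. Its classes form a partition $\cP$ to which
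Lemma~\ref{lem:cluster} applies, with $e^{-L}\le N^{-r}$.

Suppose that $\cP$ has a block of size one, or is a pairing. We claim that
\begin{equation}\label{eq:wick}
\E\prod_{i=1}^rY_{t_i}
=\sum_{\text{pairings }\mathcal Q}\ \prod_{\{i,j\}\in\mathcal Q}c(t_i-t_j)
+O(N^{-r}).
\end{equation}
In both cases, any pairing $\mathcal Q\ne\cP$ joins two different blocks of
$\cP$, and so contributes $O(e^{-L})$ by \eqref{eq:decay}. In the first case
the main term of Lemma~\ref{lem:cluster} is zero, as $\mu_\X(\bar f)=0$. In
the second it is the term $\mathcal Q=\cP$. This proves \eqref{eq:wick}.

For every other tuple, all blocks have size at least two and one has size at
least three. There are then at most $(r-1)/2$ blocks, each of diameter at
most $W$. The number of such tuples is $O(N^{(r-1)/2}W^r)$, and for them
\eqref{eq:wick} holds with error $O(1)$. Summing over $J^r$, we obtain
\[
\E\,Y_J^r=w_rV_{|J|}^{r/2}+O\bigl(N^{(r-1)/2}W^r\bigr).
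\]
As $W$ is a fixed power of $r\log N$, the result follows from
\eqref{eq:variance}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:birkhoff}, $\cF_F(\theta,T)-\gamma T=Y_{[0,N)}+O(1)$ with
$N=\lfloor T\rfloor$. Convergence of all moments to those of a normal law
implies weak convergence \cite[Thm.~30.2]{Bil}. So
Proposition~\ref{prop:moments} gives (ii).

For (i), fix an even $r>\max\{2,1/\e\}$. By the proposition,
$\|Y_I\|_{L^r(\mu)}\ll|I|^{1/2}$ for all intervals $I$. Let
$M_j=\max_{N\le2^j}|Y_{[0,N)}|$. Each such $[0,N)$ is a disjoint union of
dyadic subintervals of $[0,2^j)$, at most one of each length. There are
$2^{j-i}$ dyadic subintervals of length $2^i$. Hence
\[
\|M_j\|_{L^r(\mu)}
\le\sum_{i=0}^j\Bigl(\sum_{\substack{I\subset[0,2^j)\text{ dyadic}\\|I|=2^i}}
\E\,Y_I^r\Bigr)^{1/r}
\ll\sum_{i=0}^j2^{(j-i)/r}\,2^{i/2}\ll2^{j/2}.
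\]
Markov's inequality gives $\mu(M_j>2^{j/2}j^\e)\ll j^{-r\e}$, which is
summable. By the Borel--Cantelli lemma, almost surely $M_j\le2^{j/2}j^\e$ for
all large $j$. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

Suppose first that $F>0$. If $\Lambda\in K_\e$, then by \eqref{eq:ties} a
shortest vector of $\Lambda$ is minimal, so $f(a_t\Lambda)>0$ for some
$t\in\Z$. Since $f\ge0$ and $\mu_\X(K_\e)>0$ for small $\e$, we get
$\gamma>0$.

Now let $F$ be arbitrary and assume that $\sigma=0$. We show that $\gamma=0$.
The first two steps are standard arguments, in the manner of Leonov
\cite{Leo} and Liv\v sic \cite{Liv}. The last two test the resulting
coboundary equation on long excursions into the cusp, during which few
minimal vectors occur.

\smallskip\noindent\emph{Step 1: a coboundary.}
By \eqref{eq:variance}, the sums $s_N=\sum_{t=0}^{N-1}\bar f\circ a_t$ are
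bounded in $L^2(\mu_\X)$. Their averages $\psi_N=(s_1+\dots+s_N)/N$ satisfy
$\psi_N-\psi_N\circ a_1=\bar f-s_N\circ a_1/N$. So a weak limit point $\psi$
satisfies $\bar f=\psi-\psi\circ a_1$, and
\begin{equation}\label{eq:cob}
s_N=\psi-\psi\circ a_N\qquad\text{almost everywhere.}
\end{equation}

\smallskip\noindent\emph{Step 2: a bound along horospheres.}
Let $\Omega=\mathrm M_{m\times n}([0,1])$. Let $\mathcal U$ consist of the
matrices $u(\theta)$, $\theta\in\Omega$, and their transposes, and let
$\rho=\sup_{g\in\mathcal U}\|g^{-1}\|$. Write $Z_a(\Lambda)$ for the number
of points of $\Lambda$ of norm at most $a$. This function is integrable by
\eqref{eq:siegel}. Put $H=|\psi|+Z_1$. We claim that there is
$\Psi\in L^1(\mu_\X)$ such that, for each $g\in\mathcal U$,
\begin{equation}\label{eq:horo}
H(g\Lambda)\le\Psi(\Lambda)\qquad\text{for almost every }\Lambda .
\end{equation}

Let $g=u(\theta)^{\mathsf T}$, $g_t=a_tga_{-t}$ and $\e_t=e^{-|t|/2}$. Since
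$d/m>1$, we have $g_t\in U_{\e_t^2}$ for all large $t$, uniformly in
$\theta\in\Omega$. By \eqref{eq:cob},
\[
\psi\circ g-\psi=\sum_{t=0}^{N-1}(f\circ g_t-f)\circ a_t
+(\psi\circ g_N-\psi)\circ a_N .
\]
The last term tends to $0$ in $L^2$, because $g_N\to I_d$. The other terms
are bounded by Lemmas~\ref{lem:bounded} and~\ref{lem:stable}. The same
argument with negative times applies to $g=u(\theta)$. Since also
$Z_1(g\Lambda)\le Z_\rho(\Lambda)$, the claim holds with
\[
\Psi=|\psi|+Z_\rho
+C\sum_{t\in\Z}\bigl(\e_t+\ind_{\X\setminus K_{\e_t}}\circ a_t\bigr)
\]
for a large constant $C$. This function is integrable by
Lemma~\ref{lem:stable}.

\smallskip\noindent\emph{Step 3: the two ends of an excursion.}
For $N\ge1$ let
\[
E_N=\{(x,y):\ 1/2\le e^{nN/m}\|x\|<1,\ \ 1/2\le\|y\|<1\}.
\]
Let $E$ be $E_N$ or $a_NE_N$. It lies in the unit ball, and
$\vol(E)\asymp e^{-nN}$. By \eqref{eq:siegel},
\[
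dP_E(\Lambda)=\vol(E)^{-1}\,\#(\Lambda\cap E)\,d\mu_\X(\Lambda)
\]
is a probability measure. Put $g_\theta=u(\theta)$ in the first case and
$g_\theta=u(\theta)^{\mathsf T}$ in the second. For every $v=(x,y)$,
\[
\vol\{\theta\in\Omega:g_\theta v\in E\}\ll e^{-nN}\,\ind_{\{\|v\|\le\rho\}}.
\]
Indeed, in the first case $g_\theta v=(x+\theta y,y)$, and the set is empty
unless $\|y\|\ge1/2$. Once the other columns are fixed, the column of
$\theta$ that multiplies the largest coordinate of $y$ is confined to a ball
of radius $O(e^{-nN/m})$ in $\R^m$. In the second case
$g_\theta v=(x,y+\theta^{\mathsf T}x)$ with $\|x\|\ge1/2$, and one row of
$\theta$ is likewise confined to a ball of radius $O(e^{-N})$ in $\R^n$.

Using the invariance of $\mu_\X$, and then \eqref{eq:horo}, we obtain for
every $\xi>0$
\begin{align*}
P_E(H>\xi)
&=\frac1{\vol(E)}\int_\Omega\int_\X\ind_{\{H(g_\theta\Lambda)>\xi\}}\,
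\#(g_\theta\Lambda\cap E)\,d\mu_\X(\Lambda)\,d\theta\\
&\le\frac1{\vol(E)}\int_{\{\Psi>\xi\}}\sum_{v\in\Lambda}
\vol\{\theta\in\Omega:g_\theta v\in E\}\,d\mu_\X(\Lambda)
\ll\int_{\{\Psi>\xi\}}Z_\rho\,d\mu_\X .
\end{align*}
We can thus fix $\xi$, independent of $N$, with $P_E(H>\xi)<1/2$ in both
cases. The map $a_N$ carries $P_{E_N}$ to $P_{a_NE_N}$. Hence for each $N$
there is a lattice $\Lambda$ that contains some $v\in E_N$, satisfies
\eqref{eq:cob}, and has $H(\Lambda)\le\xi$ and $H(a_N\Lambda)\le\xi$.

\smallskip\noindent\emph{Step 4: counting.}
Let $w$ be a minimal vector of this lattice with $1\le\|\pi_2w\|<e^N$. Since
$0<\|\pi_2v\|<\|\pi_2w\|$, minimality forces
$\|\pi_1w\|<\|\pi_1v\|<e^{-nN/m}$. So $\|a_Nw\|\le1$, and there are at most
$Z_1(a_N\Lambda)\le\xi$ such vectors $w$. Therefore
\[
|\gamma|N\le\Bigl|\sum_{t=0}^{N-1}f(a_t\Lambda)\Bigr|
+|\psi(\Lambda)|+|\psi(a_N\Lambda)|\ll\xi .
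\]
As $N$ is arbitrary, $\gamma=0$. \qed

\end{document}
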